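\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ms}{M_{\odot}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeVfm}{\,\mathrm{MeV\,fm^{-3}}}

\title{Sharp Limits on Fermionic Dark Matter in Neutron Stars\\
for Arbitrary Causal Equations of State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive analytic limits on the mass fraction $f$ of dark matter (DM) in
neutron stars. They hold in full general relativity for an arbitrary causal
baryonic equation of state (EoS), with or without phase transitions. They
follow from a comparison theorem that bounds a multi-fluid star by a
single-fluid one. For an ideal Fermi gas of particle mass $\mu$, a $2\Ms$ star
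must have $f\le0.314\,(\mathrm{GeV}/\mu)^2$. This limit is asymptotically exact
at large $\mu$ for each baryonic EoS whose maximum mass $M_{\max}$ exceeds
$2\Ms$. If the DM is more centrally concentrated than the baryons, the total
mass obeys $M_T\le\sqrt{1-f}\,M_{\max}$, and the radius obeys a corresponding
bound. The factor $\sqrt{1-f}$ is optimal for every $(\mu,f)$. We give explicit
conditions for concentration, and a version of both bounds that also covers
halos. Finally, we obtain in closed form the first-order changes of the maximum
mass and of the radius caused by a small DM core.
\end{abstract}

\section{Introduction}

Dark matter (DM) is known only through its gravity, which makes neutron stars
(NSs) a natural place to look for it. A dark component changes the mass, radius
and tidal deformability of an NS, and all three are now measured. Pulsar timing
shows that stars of $2\Ms$ exist \cite{Antoniadis,Fonseca}. NICER observations
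indicate that a $1.4\Ms$ star has a radius $R_{1.4}\gtrsim11$ km \cite{Miller},
and GW170817 gives $\Lambda_{1.4}\le580$ \cite{Abbott}.

When DM and baryonic matter (BM) are coupled by gravity alone, a DM-admixed NS
(DANS) obeys the two-fluid Tolman--Oppenheimer--Volkoff (TOV) equations
\cite{Sandin}. The DM forms a core if its radius $R_D$ is below the baryonic
radius $R_B$, and a halo if $R_D>R_B$. Numerical studies find that cores lower
the maximum mass and the radius, while halos raise the tidal deformability
\cite{Ellis,Nelson,Ivanytskyi,Leung}. Molla, Murshid and Kalam \cite{Molla}
scanned the particle mass $\mu$ and the mass fraction $f$ of an ideal Fermi gas
for $0.2\le\mu\le1$ GeV. They found $f\lesssim20\%$ with the MPA1 equation of
state (EoS) and $f\lesssim2.85\%$ with FSU2R. They also noted that the
uncertainty of the baryonic EoS stands in the way of firm conclusions.

Later work has treated this uncertainty by sampling. Karan et al.\ \cite{Karan}
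drew both EoSs from agnostic ensembles and obtained $f\lesssim0.11$ at
$1\sigma$ for light DM. Li, Jiang and Sun \cite{Li} fitted scaling relations to
two-fluid models. Kalita et al.\ \cite{Kalita} surveyed 257 mean-field EoSs.
They found that the limit is the excess of the maximum mass over the pulsar
mass, divided by a nearly universal rate, and that a compact core roughly
doubles the rate found for DM moving with the baryons. These relations are
empirical. The closest exact result known to us is due to Berezhiani et al.\
\cite{Berezhiani}: equal amounts of ordinary and mirror matter reduce masses
and radii by a factor $\sqrt2$. Studies of collapse inside NSs commonly take
the capacity of a heavy DM core to be about that of an isolated dark star
\cite{Kouvaris,Gresham}. We know of no proof that the surrounding baryons
cannot raise it.

In this work we prove limits that need no choice or sampling of the baryonic
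EoS. Let $M_T$ be the total mass of a DANS and $M_{\max}$ the maximum mass
without DM. Our main results are the following.
\begin{enumerate}[label=(\roman*)]
\item Neither fluid can exceed its own single-fluid maximum mass
(Corollary~\ref{cor:component}). For heavy fermions this gives the largest
possible $f$ exactly to leading order (Proposition~\ref{prop:heavy}).
\item Centrally concentrated DM gives $M_T\le\sqrt{1-f}\,M_{\max}$. Every other
DANS obeys the same bound for an explicitly modified EoS
(Corollary~\ref{cor:sqrt}). The $\sqrt2$ rule of Ref.~\cite{Berezhiani} is a
case of equality.
\item The initial rate at which a DM core changes the maximum mass has an exact
expression in terms of the DM-free sequence (Theorem~\ref{thm:slope}).
\end{enumerate}

Section~\ref{sec:models} specifies the matter models. Section~\ref{sec:formal}
sets up the equilibrium equations and proves the comparison theorem.
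Section~\ref{sec:results} applies it to the distribution of DM and to the mass
and radius. Section~\ref{sec:obs} derives the observational limits, and
Section~\ref{sec:end} concludes. We set $G=\hbar=c=1$, so that
$\Ms=1.4766$ km, $(1\GeV)^{-2}=1.6315\,\Ms$ and
$1\MeVfm=1.324\times10^{-6}\,\mathrm{km^{-2}}$.

\section{BM and DM Models}
\label{sec:models}

\subsection{Equation of State for BM}

Let $\rho$ be the energy density. We call an EoS $p=\cP(\rho)\ge0$
\emph{admissible} if:
\begin{enumerate}[label=(\alph*)]
\item it is stable and causal, that is,
$0\le\cP(\rho_2)-\cP(\rho_1)\le\rho_2-\rho_1$ for $\rho_1\le\rho_2$;
\item $\cP(\rho)\le K\rho^{\gamma}$ for some $K$ and some $\gamma\in(4/3,2)$;
\item $\cP$ is unbounded, and on each compact interval of positive pressures
its inverse is piecewise Lipschitz with finitely many jumps.
\end{enumerate}
Given (a), condition (b) restricts only the limit $\rho\to0$, where cold matter
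is nonrelativistic or self-bound. Flat pieces of $\cP$ describe first-order
phase transitions. The baryonic EoS $\cP_B$ is any admissible EoS.

The pointwise maximum of finitely many admissible EoSs is admissible. So is the
rescaled EoS
\begin{equation}
\cP^{(w)}(\rho)=\cP(w\rho)/w,\qquad w>0 .
\end{equation}

\subsection{Equation of State for DM}

As in Ref.~\cite{Molla}, the DM is a cold ideal gas of spin-$\frac12$ fermions.
In terms of the Fermi momentum $\mu x$, its EoS $\cP_F(\rho;\mu)$ is
\begin{equation}
\rho=\frac{\mu^4}{\pi^2}\int_0^x s^2\sqrt{1+s^2}\,ds,\qquad
p=\frac{\mu^4}{3\pi^2}\int_0^x\frac{s^4\,ds}{\sqrt{1+s^2}} .
\end{equation}
This EoS is admissible and satisfies
\begin{equation}
\rho\ge\frac{\mu^4x^3}{3\pi^2},\qquad
\cP_F(\rho;\mu)\le\frac{(3\pi^2)^{2/3}\rho^{5/3}}{5\mu^{8/3}},\qquad
\cP_F^{(w)}(\rho;\mu)=\cP_F(\rho;\mu w^{-1/4}).
\label{eq:fermi}
\end{equation}
It is convex in $\rho$, so the last relation shows that it decreases with $\mu$
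at fixed $\rho$. A pure dark star has the maximum mass \cite{OV,Narain}
\begin{equation}
M_{\rm OV}(\mu)=0.627\,\Ms\,(\mathrm{GeV}/\mu)^2 .
\label{eq:OV}
\end{equation}

\section{Theoretical Formalism}
\label{sec:formal}

\subsection{Hydrostatic Configuration}

We write the metric as $ds^2=-e^{2\Phi}dt^2+(1-2m/r)^{-1}dr^2+r^2d\Omega^2$. A
star made of finitely many admissible fluids obeys
\begin{equation}
m_i'=4\pi r^2\rho_i,\qquad p_i'=-(\rho_i+p_i)\Phi',\qquad
\Phi'=\frac{m+4\pi r^3p}{r(r-2m)},
\label{eq:TOV}
\end{equation}
where $m_i(0)=0$, and $m$, $\rho$, $p$ are sums over the fluids. Fluid $i$ has
radius $R_i$ and mass $M_i=m_i(R_i)$. For a DANS, $M_T=M_B+M_D$ and
$f=M_D/M_T\in(0,1)$. Densities are taken continuous from the left in $r$, with
$\rho_i(0)=\rho_i(0+)$. We do not assume that the star is stable.

Inside fluid $i$, the enthalpy $h_i=\int_0^{p_i}dp/(\rho_i+p)$ satisfies
$h_i+\Phi=\mathrm{const}$. For the Fermi gas, $e^{h}=\sqrt{1+x^2}$. Since
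$(e^\Phi p_i)'=-\rho_i(e^\Phi)'$, we also have
\begin{equation}
4\pi e^{\Phi(r_0)}p_i(r_0)=\int_{r_0}^\infty W\,dm_i,\qquad
W\equiv\frac{e^\Phi\Phi'}{r^2}.
\label{eq:weight}
\end{equation}

We use the standard theory of Eq.~\eqref{eq:TOV}. The central pressures
determine a unique regular solution \cite{Rendall}. It is continued through a
density jump by matching, since a positive pressure decreases strictly. By
uniqueness and compactness, $m_i$ and $p_i$ depend continuously on the central
pressures, locally uniformly in $r$. Because $\rho$ is nonincreasing,
Buchdahl's inequalities hold \cite{Buchdahl}: $m/r\le4/9$, and both $m/r^3$ and
$\sqrt{1-2m/r}\,(e^\Phi)'/r$ are nonincreasing.

All radii are finite, by an argument like that of Ref.~\cite{Ramming}.
Condition (b) gives $\rho_i\ge\mathrm{const}\cdot h_i^n$ with
$n=1/(\gamma-1)\in(1,3)$. For $s\le r\le R_i$ we have $\Phi'(s)\ge m(r)s/r^3$.
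Hence $h_i(r/2)\ge3m(r)/8r$ and $h_i(0)\ge m(r)/2r$. The inequality
$m(r)\ge(\pi/6)r^3\rho_i(r/2)$ then gives
\begin{equation}
m^{n-1}r^{3-n}\le C,\qquad m^2\le C\,(m/r)^{3-n}\le C\,[2h_i(0)]^{3-n},
\end{equation}
where $C$ depends only on the EoS. Thus radii are locally uniformly bounded and
masses are continuous in the central pressures. The mass of a single-fluid star
tends to zero with its central pressure.

Finally, the substitution
$(r,m,\rho,p)\to(\sqrt w\,r,\sqrt w\,m,\rho/w,p/w)$ maps the single-fluid stars
of $\cP$ onto those of $\cP^{(w)}$. Rescaling an EoS therefore multiplies all
masses and radii by $\sqrt w$.

\subsection{Two Properties of the Gravitational Field}

In this subsection a dot denotes $d/d\ln r$, and
\[
\beta=m/r,\quad y=\sqrt{1-2\beta},\quad u=r\Phi',\quad
\tilde\rho=4\pi r^2\rho,\quad \tilde p=4\pi r^2p .
\]
Summing Eq.~\eqref{eq:TOV} over the fluids gives
\begin{equation}
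\dot\beta=\tilde\rho-\beta,\qquad
\dot{\tilde p}=2\tilde p-(\tilde\rho+\tilde p)u,\qquad uy^2=\beta+\tilde p .
\label{eq:aut}
\end{equation}

\begin{lemma}
\label{lem:order}
If two stars have mass functions with $m(r)\ge\bar m(r)$ for all $r$, then
$\Phi'(r)\ge\bar\Phi'(r)$ for all $r$.
\end{lemma}

\begin{proof}
We use the variable $z=(1+u)y=(1-\beta+\tilde p)/y$, which goes back to Bondi
\cite{Bondi}. By Eq.~\eqref{eq:aut},
$y\dot z=\dot{\tilde p}+u\dot\beta=2\tilde p-u^2y^2$, in which the density has
cancelled. Inserting $uy=z-y$ and $2\tilde p=2zy-1-y^2$ gives
\[
\dot z=F(z,y)\equiv4z-2y-\frac{1+z^2}{y}.
\]
We have $y\le\bar y\le\min(1,\bar z)$, so
\[
F(\bar z,\bar y)-F(\bar z,y)
=(\bar y-y)\Big(\frac{1+\bar z^2}{y\bar y}-2\Big)\ge0 .
\]
It follows that $\dot z-\dot{\bar z}\le a\,(z-\bar z)$ with $a=4-(z+\bar z)/y$.
Thus $(z-\bar z)\exp(-\int a\,d\ln r)$ is nonincreasing. Outside both stars
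$z=(1+y^2)/2y$, which decreases with $y$, so $z\ge\bar z$ there. Hence
$z\ge\bar z$ everywhere, and $1+u=z/y\ge\bar z/\bar y=1+\bar u$.
\end{proof}

\begin{lemma}
\label{lem:W}
In every star, $W'<0$ almost everywhere.
\end{lemma}

\begin{proof}
Put $v=3-\tilde\rho/\beta\in[0,3]$, $q=\tilde p/\beta\ge0$ and $X=2u-v(1+u)$.
Equation~\eqref{eq:aut} and $W=e^\Phi u/r^3$ give
\begin{equation}
\frac{\dot u}{u}=2-u+\frac{X}{1+q},\qquad \frac{\dot W}{W}=-1+\frac{X}{1+q}.
\label{eq:udot}
\end{equation}
It suffices to prove that $v\ge bu$ with $b=5/9$, because then
\[
X\le(2-b)u-bu^2\le\frac{(2-b)^2}{4b}=\frac{169}{180}<1 .
\]

By causality, $\rho-p$ is nonincreasing in $r$. In the sense of measures, this
gives
\[
\dot v\ge(3-v)(u-v)+qu .
\]
Therefore $H=v-bu$ can jump only upward, and $\dot H\ge uE$, where
\[
E=(3-v)(1-v/u)-b(2-u)-b\max(X,0).
\]
On the line $v=bu$ we have $bX=v(2-b-v)$. There
\[
E=3-5b+\min\{bv,\;v^2-2(1-b)v\}\ge3-5b-(1-b)^2=\frac{2}{81}>0 .
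\]
Since $E$ is continuous in $(u,v)$, the function $H$ cannot become negative
once it is nonnegative.

It remains to exclude $H<0$ on a whole interval $(0,r_1)$. As $r\to0$, both $u$
and $v$ tend to zero, and so does $H$. If $0\le v<bu$, then
$E\ge3-5b-O(u)>0$ for small $r$. So $H$ would increase from zero, which is a
contradiction.
\end{proof}

We use Lemma~\ref{lem:W} in the following form. Let $\Delta$ be a linear
combination of mass functions. Suppose that $\Delta(r)\ge\Delta(r_0)$ for
$r\ge r_0$, and that $\Delta(\infty)>\Delta(r_0)$. Then
\begin{equation}
\int_{r_0}^\infty W\,d\Delta=\int_{r_0}^\infty(-W')\,[\Delta-\Delta(r_0)]\,dr>0 .
\label{eq:parts}
\end{equation}
This includes $r_0=0$, where $W\Delta=O(r^2)$.

\subsection{Comparison with a Single-Fluid Star}

Consider a multi-fluid star and choose weights $w_i\ge0$ with $\sum_iw_i=1$.
Let $I$ be the set of fluids with $w_i>0$. For $i\in I$ define
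\[
\hat m_i=m_i/w_i,\qquad \hat\rho_i=\rho_i/w_i,\qquad \hat p_i=p_i/w_i,
\qquad\text{and let}\quad \hat M=\min_{i\in I}M_i/w_i .
\]

\begin{theorem}
\label{thm:main}
Let $\cP_*$ be admissible. Suppose that for every $r>0$ there is a $j\in I$
with
\begin{equation}
\hat m_j(r)=\min_{i\in I}\hat m_i(r)\qquad\text{and}\qquad
\hat p_j(r)\le\cP_*(\hat\rho_j(r)).
\label{eq:hyp}
\end{equation}
Then $\cP_*$ has a single-fluid star of mass $\hat M$. The one with the lowest
central pressure satisfies $m_*(r)\le\hat m_i(r)$ for all $r$ and all $i\in I$.
Its radius is at least $R_i$ whenever $M_i/w_i=\hat M$.
\end{theorem}

Hypothesis \eqref{eq:hyp} always holds for $\cP_*=\max_{i\in I}\cP_i^{(w_i)}$.

\begin{proof}
The argument is a version of the sliding method \cite{BN}. Let $m_P$, $\rho_P$,
$p_P$, $\Phi_P$ and $W_P$ describe the $\cP_*$ star with central pressure $P$,
and let $M(P)$ be its mass. Let $P_1$ be the least $P$ with $M(P)=\hat M$, or
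$P_1=\infty$ if there is none. Then $M(P)<\hat M$ for $P<P_1$.

Put $\rho_c=\min_I\hat\rho_i(0)$ and $P_0=\cP_*(\rho_c)$. Some index $j_0$
satisfies \eqref{eq:hyp} along a sequence $r\to0$. It has
$\hat\rho_{j_0}(0)=\rho_c$, and so
\begin{equation}
0<\hat p_{j_0}(0)\le P_0 .
\label{eq:P0}
\end{equation}
Let $\bar P=\min(P_0,P_1)$. We call $P$ \emph{ordered} if $m_P\le\hat m_i$
everywhere, for all $i\in I$.

\emph{Step 1: the pressure at a point of contact.} Let $P<P_1$ be ordered, and
suppose that $m_P(r_0)=\hat m_j(r_0)$ for some $r_0\ge0$ and $j\in I$. Since
$m\ge\sum_Iw_i\hat m_i\ge m_P$, Lemma~\ref{lem:order} gives $\Phi'\ge\Phi_P'$.
Hence $e^{-\Phi(r_0)}W\ge e^{-\Phi_P(r_0)}W_P$ for $r\ge r_0$. By
Eqs.~\eqref{eq:weight} and \eqref{eq:parts},
\begin{equation}
\hat p_j(r_0)-p_P(r_0)\ge
\frac{e^{-\Phi_P(r_0)}}{4\pi}\int_{r_0}^\infty W_P\,d(\hat m_j-m_P)>0 .
\label{eq:contact}
\end{equation}

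\emph{Step 2: there is no contact at $r_0>0$.} At such a contact we may take
$j$ to be the index in \eqref{eq:hyp}. The function $\hat m_j-m_P$ has a
minimum at $r_0$. Its left derivative is therefore nonpositive, which means
$\hat\rho_j(r_0)\le\rho_P(r_0)$. Then
\[
\hat p_j(r_0)\le\cP_*(\hat\rho_j(r_0))\le\cP_*(\rho_P(r_0))=p_P(r_0),
\]
in contradiction with \eqref{eq:contact}.

\emph{Step 3: every $P\le\bar P$ is ordered.} Fix $P'<\bar P$ and consider
$P\in(0,P')$. The densities of these stars are bounded by a constant smaller
than $\rho_c$. So $m_P\le\hat m_i$ on an interval $[0,\epsilon]$ that does not
depend on $P$. For $r\ge L=\max_iR_i$ we have $m_P<\hat M\le\hat m_i$. Only
$[\epsilon,L]$ remains.

On this interval the inequalities hold for small $P$, because $M(P)\to0$. The
set of ordered $P$ is closed by continuity. It is open because Step 2 makes the
inequalities strict on $[\epsilon,L]$. Hence it is all of $(0,P')$. Letting
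$P'\to\bar P$ and using continuity proves the claim.

\emph{Step 4: conclusion.} If $P_0<P_1$, Step 1 with $P=P_0$ and $r_0=0$ gives
$P_0<\hat p_{j_0}(0)$, contrary to \eqref{eq:P0}. Thus $P_1=\bar P$ is finite
and ordered. At the surface $R_*$ of this star, $\hat m_i(R_*)\ge\hat M$. If
$M_i/w_i=\hat M$, this forces $R_i\le R_*$.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Conditions for Dark Matter Core and Halo Formation}

We call a DANS \emph{concentrated} if
\begin{equation}
m_D(r)\ge f\,m(r)\qquad\text{for all }r .
\end{equation}
In other words, every central sphere contains at least the overall dark
fraction. Taking $r=R_B$ shows that this implies $R_D\le R_B$. It is also
convenient to define
\begin{equation}
\mu_f=\mu\Big(\frac{1-f}{f}\Big)^{1/4}.
\end{equation}

\begin{proposition}
\label{prop:conc}
If a DANS is not concentrated, there is a radius $0<r_0<R_D$ at which
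\[
m_D(r_0)<f\,m(r_0)\qquad\text{and}\qquad p_B(r_0)<\cP_F(\rho_B(r_0);\mu_f).
\]
Hence a DANS is concentrated if $\cP_B\ge\cP_F(\cdot\,;\mu_f)$ at the baryon
densities that occur inside $R_D$.
\end{proposition}

\begin{proof}
The function $\Delta=m_D/f-m_B/(1-f)$ has the sign of $m_D-fm$. It vanishes at
$0$ and at $\infty$, and it is nonnegative for $r\ge R_D$. If the star is not
concentrated, $\Delta$ has a negative global minimum at some $r_0<R_D$.

Put $\kappa=f/(1-f)$. The left derivative at $r_0$ gives
$\rho_D\le\kappa\rho_B$ there. Equations~\eqref{eq:weight} and
\eqref{eq:parts} give $p_D>\kappa p_B$. Therefore
$p_B<\cP_F(\kappa\rho_B;\mu)/\kappa=\cP_F(\rho_B;\mu_f)$ at $r_0$.
\end{proof}

The next result limits how far a given amount of DM can extend.

\begin{proposition}
\label{prop:reach}
For every baryonic EoS and every $r\le R_D$,
\begin{equation}
\frac{m_D(r)}{m(r)}\ge\frac{2\sqrt2}{3}\,\mu^4m(r)^2
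\ge0.354\Big(\frac{\mu}{\mathrm{GeV}}\Big)^4\Big(\frac{m(r)}{\Ms}\Big)^2 .
\label{eq:reach}
\end{equation}
In particular, a halo requires $f\ge0.354\,(\mu/\mathrm{GeV})^4(M_T/\Ms)^2$.
\end{proposition}

\begin{proof}
Evaluate $\beta$ and $y$ at $r$. For $0\le\sigma\le1$ put
$N(\sigma)=e^{\Phi(\sigma r)-\Phi(r)}$ and $\tau=\sqrt{1-2\beta\sigma^2}/y$.
Buchdahl's inequalities and $u\ge\beta/y^2$ give
$dN/d\sigma\ge\beta\sigma/(y^2\tau)$. Integrating from $\sigma$ to $1$ yields
$0<N\le(3-\tau)/2$.

For $1\le\tau<3$ we have $(3-\tau)^2(1+\tau^2)\le8$. Indeed, equality holds at
$\tau=1$, and the derivative of the left side is
$-2(3-\tau)(2\tau-1)(\tau-1)\le0$. Since $N\sqrt{1+x^2}$ is a constant not
smaller than $1$,
\[
x^2\ge N^{-2}-1\ge\frac{\tau^2-1}{2}=\frac{\beta(1-\sigma^2)}{1-2\beta}.
\]
We now use Eq.~\eqref{eq:fermi} and
$\int_0^1\sigma^2(1-\sigma^2)^{3/2}d\sigma=\pi/32$ to obtain
\[
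m_D(r)\ge\frac{\mu^4m(r)^3}{24\,[\beta(1-2\beta)]^{3/2}} .
\]
The bound $\beta(1-2\beta)\le1/8$ gives \eqref{eq:reach}. For a halo, take
$r=R_D$.
\end{proof}

\subsection{Impact of Fermionic DM on the Mass and Radius}

Let $M_{\max}$ be the supremum of the masses of pure baryonic stars. Let
$R_0(M)$ be the radius of the pure star of mass $M$ with the lowest central
pressure.

\begin{corollary}
\label{cor:component}
Every DANS satisfies $M_D\le M_{\rm OV}(\mu)$, $M_B\le M_{\max}$ and
$R_B\le R_0(M_B)$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:main}, give all the weight to one fluid and let $\cP_*$ be
its EoS.
\end{proof}

\begin{corollary}
\label{cor:sqrt}
\begin{enumerate}[label=(\roman*)]
\item A concentrated DANS, with any admissible dark EoS, satisfies
\begin{equation}
M_T\le\sqrt{1-f}\;M_{\max},\qquad
\max(R_B,R_D)\le\sqrt{1-f}\;R_0\Big(\frac{M_T}{\sqrt{1-f}}\Big).
\label{eq:sqrt}
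\end{equation}
\item Every DANS with ideal Fermi gas DM, whether core or halo, satisfies
\eqref{eq:sqrt} with $M_{\max}$ and $R_0$ computed for the EoS
$\max\{\cP_B,\cP_F(\cdot\,;\mu_f)\}$.
\item For every $\mu$ and $f$ there is a baryonic EoS and a concentrated DANS
for which both bounds are equalities.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $w_B=1-f$ and $w_D=f$, so that $M_B/w_B=M_D/w_D=M_T$.

(i) Concentration means $\hat m_B\le\hat m_D$. So \eqref{eq:hyp} holds with
$j=B$ and $\cP_*=\cP_B^{(1-f)}$. The stars of this EoS are the pure baryonic
stars scaled by $\sqrt{1-f}$.

(ii) Take $\cP_*=\max\{\cP_B^{(1-f)},\cP_F^{(f)}(\cdot\,;\mu)\}$. By
Eq.~\eqref{eq:fermi}, this is $\max\{\cP_B,\cP_F(\cdot\,;\mu_f)\}$ rescaled by
$w=1-f$.

(iii) Let $\cP_B=\cP_F(\cdot\,;\mu_f)$. Take the maximum-mass star of
$\cP_F(\cdot\,;\mu f^{-1/4})$, and divide its density and pressure in the ratio
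$(1-f):f$. By Eq.~\eqref{eq:fermi}, the two parts obey the baryonic and the
dark EoS. They solve Eq.~\eqref{eq:TOV} and saturate \eqref{eq:sqrt}.
\end{proof}

The same construction gives equality in (i) for any prescribed $\cP_B$, if the
dark EoS is $\cP_B^{((1-f)/f)}$. For $f=1/2$ this is the mirror star of
Ref.~\cite{Berezhiani}.

For heavy fermions, Corollary~\ref{cor:component} is sharp for each baryonic
EoS separately.

\begin{proposition}
\label{prop:heavy}
Fix $\cP_B$ and $0<M<M_{\max}$. As $\mu\to\infty$, the supremum of $f$ over
stars with $M_T=M$ is $(1+o(1))\,M_{\rm OV}(\mu)/M$.
\end{proposition}

\begin{proof}
The upper bound is Corollary~\ref{cor:component}. For the lower bound, give the
DM the central enthalpy of the heaviest pure dark star. That star has a
potential depth $\phi=\Phi(\infty)-\Phi(0)$ that does not depend on $\mu$.
Choose $h_1$ so that the pure baryonic star with central enthalpy $h_1$ is
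heavier than $M$. Let the central baryonic enthalpy range over $[0,h_1+\phi]$.

In the variables $\mu^2r$ and $\mu^2m$, the baryonic sources are $O(\mu^{-4})$.
So $\mu^2M_D$ and $\mu^2R_D$ tend to their values for the pure dark star,
uniformly over this range. For $R_D\le r\le r_1$, with $r_1$ small and fixed,
\[
m=M_D+O(r^3),\qquad \Phi'=\frac{M_D}{r(r-2M_D)}+O(r),
\]
uniformly in $\mu$. At the top of the range and at fixed $r$, it follows that
$h_B=h_1+O(r^2)+o(1)$ and $m=O(r^3)+o(1)$. Every subsequential limit is
therefore the regular baryonic star with central enthalpy $h_1$. Hence $M_T>M$
for large $\mu$. At the bottom of the range, $M_T=M_{\rm OV}<M$. By continuity,
some star in between has $M_T=M$.
\end{proof}

\subsection{Exact Response to a Small Dark Matter Core}

We now label the pure baryonic stars by their central enthalpy $h_c$. We write
$M(h_c)$ and $R(h_c)$ for their mass and radius, and define
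\begin{equation}
\partial=\frac{\partial}{\partial h_c},\qquad
A=R^2\Big(1-\frac{2M}{R}\Big)^{3/2}e^{-h_c}.
\end{equation}

\begin{theorem}
\label{thm:slope}
Fix $\mu$, and suppose that $\rho_B(h)$ is smooth near $h=h_c$. Add DM at fixed
$h_c$ and let its central density tend to zero. Then $\delta M=M_T-M$ and
$\delta R=R_B-R$ satisfy
\begin{equation}
\partial R\,\delta M-\partial M\,\delta R=Af+O(f^{4/3}).
\label{eq:area}
\end{equation}
On this branch of solutions, the radius at fixed total mass (if
$\partial M\ne0$) and the mass at a nondegenerate maximum of $M(h_c)$ become
\begin{equation}
R_B=R-\frac{A}{\partial M}\,f+O(f^{4/3}),\qquad
M_{T\max}=M+\frac{A}{\partial R}\,f+O(f^{4/3}).
\label{eq:slopes}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Near the centre.} Let the central dark enthalpy be $\varepsilon^2$. Near
the centre $\Phi'$ lies between two positive multiples of $r$. So $R_D$ is of
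exact order $\varepsilon$, and $M_D$ and $f$ are of exact order
$\varepsilon^6$. Also $\rho_D=O(\varepsilon^3)$ and $p_D=O(\varepsilon^5)$.

Let $m$, $h$, $\Phi$ and $y$ refer to the pure star. Let $\delta m$ and
$\delta h$ be the changes of the total enclosed mass and of the baryonic
enthalpy at fixed $r$. On a small fixed interval $[0,r_1]$,
Eq.~\eqref{eq:TOV} gives
\[
|\delta m|\le m_D+C\!\int_0^r\! s^2|\delta h|\,ds,\qquad
|\delta h|\le C\!\int_0^r\!\Big(\frac{|\delta m|}{s^2}+s|\delta h|+s\,p_D\Big)ds .
\]
Hence $\delta h=O(\varepsilon^5)$ and $\delta m=m_D+O(\varepsilon^5r^3)$.
Taylor expansion of Eq.~\eqref{eq:TOV} then gives
\begin{align*}
\delta m'&=4\pi r^2\frac{d\rho_B}{dh}\,\delta h+4\pi r^2\rho_D+O(r^2\delta h^2),\\
\delta h'&=-a\,\delta m-\big(\ln(e^\Phi/y)\big)'\delta h
+O\big(r^{-3}\delta m^2+|\delta m\,\delta h|+r\,\delta h^2+r\,p_D\big).
\end{align*}
Here $a$ is the partial derivative of $\Phi'$ with respect to $m$, and we used
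$(\ln(e^\Phi/y))'=4\pi r^2(\rho_B+p_B)/(r-2m)$.

The pair $\partial m=O(r^3)$, $\partial h=1+O(r^2)$ solves the homogeneous
linear system. That system conserves the Wronskian
$\omega=(e^\Phi/y)(\partial h\,\delta m-\partial m\,\delta h)$. Integrating the
remaining terms from the centre, we obtain
\begin{equation}
\omega(r_1)=\int_0^{R_D}\frac{e^\Phi}{y}\,\partial h\;dm_D+O(\varepsilon^{10})
=e^{\Phi(0)}M_D+O(\varepsilon^8).
\label{eq:wr}
\end{equation}

\emph{Transport to the surface.} Beyond $r_1$ there is no DM. We take $h$ as
the independent variable \cite{Lindblom}:
\[
\frac{dr}{dh}=-\frac1\Psi,\qquad \frac{dm}{dh}=-\frac{4\pi r^2\rho_B(h)}{\Psi},
\qquad \Psi=\frac{m+4\pi r^3p_B(h)}{r(r-2m)} .
\]
This flow is smooth in $(r,m)$, even across density jumps. It preserves the
area form $J\,dr\wedge dm$ with $J=e^{-h}\Psi/y$. Indeed, since
$dp_B/dh=\rho_B+p_B$,
\[
\frac{\partial J}{\partial h}
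+\frac{\partial}{\partial r}\Big(J\frac{dr}{dh}\Big)
+\frac{\partial}{\partial m}\Big(J\frac{dm}{dh}\Big)
=\frac{e^{-h}}{y^3}\Big[\Big(4\pi r\rho_B-\frac m{r^2}\Big)+\frac m{r^2}
-4\pi r\rho_B\Big]=0 .
\]
To first order, a variation $(\delta m,\delta h)$ at fixed $r$ displaces
$(r,m)$ at fixed $h$ by $(\delta h/\Psi,\ \delta m+m'\delta h/\Psi)$. Moreover
$\Phi=\Phi(R)-h$. Thus $e^{-\Phi(R)}\omega(r_1)$ is the area form evaluated on
the two displacements. Nonlinear corrections are $O(\varepsilon^{10})$, both
here and along the flow. At the surface $J=MR^{-2}(1-2M/R)^{-3/2}$, so
Eq.~\eqref{eq:wr} gives
\[
\frac{M\,(\partial R\,\delta M-\partial M\,\delta R)}{R^2(1-2M/R)^{3/2}}
=e^{-h_c}M_D+O(\varepsilon^8).
\]
This is Eq.~\eqref{eq:area}.

\emph{The two consequences.} All estimates are locally uniform in $h_c$, and
$\delta M,\delta R=O(f^{5/6})$. To keep the total mass fixed, we shift $h_c$ by
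$-\delta M/\partial M+O(f^{5/3})$, with $\delta M$ taken at the shifted value.
This gives the first formula in \eqref{eq:slopes}.

At a maximum of $M$, Eq.~\eqref{eq:area} forces $\partial R\ne0$. We solve it
for $\delta M$ at a distance $\zeta$ in $h_c$ from the maximum. The result is
\[
M_T=M+\frac{A}{\partial R}\,f+\tfrac12\,\partial^2M\,\zeta^2
+O\big(|\zeta|^3+|\zeta|f^{5/6}+f^{4/3}\big),
\]
with coefficients taken at the maximum. Since $\partial^2M<0$, maximizing over
small $\zeta$ contributes only $O(f^{5/3})$.
\end{proof}

Two Newtonian models, for which $A=R^2$, provide a check. A uniform star has
$\partial M=3R$, so $R_B=R(1-f/3)$, as its baryonic volume requires. An $n=1$
polytrope has $\partial M=R$, so $R_B=R(1-f)$. This agrees with the explicit
solution $h\propto\sin(kr+\pi f)/r$ around a central point mass.

\section{Combined Observational Constraints}
\label{sec:obs}

We now impose the mass and radius constraints used in Ref.~\cite{Molla}. Each
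limit applies to an individual star, so $f$ need not be the same in all NSs.

For every admissible baryonic EoS, Corollary~\ref{cor:component} shows that a
star with $M_T\ge2\Ms$ has
\begin{equation}
f\le0.314\,(\mathrm{GeV}/\mu)^2 .
\label{eq:limit1}
\end{equation}
For example, $f<7.9\%$ at $\mu=2$ GeV and $f<0.32\%$ at $\mu=10$ GeV. By
Proposition~\ref{prop:heavy}, no baryonic EoS with $M_{\max}>2\Ms$ gives a
smaller coefficient than $0.627/2$ at large $\mu$. Combining
Corollary~\ref{cor:component} with Proposition~\ref{prop:reach}, we also find
that any star with a halo has
\begin{equation}
M_T\le1.21\,\Ms\,(\mathrm{GeV}/\mu)^2 .
\end{equation}
Thus a $2\Ms$ star cannot have a halo if $\mu>0.78$ GeV.

For all $\mu$ and $f$, Corollary~\ref{cor:sqrt}(ii) gives
\begin{equation}
f\le1-\Big(\frac{2\Ms}{\mathcal M(\mu_f)}\Big)^2,
\label{eq:limit2}
\end{equation}
where $\mathcal M(\mu_f)$ is the single-fluid maximum mass of
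$\max\{\cP_B,\cP_F(\cdot\,;\mu_f)\}$. For concentrated stars, $\mathcal M$ may
be replaced by $M_{\max}$. The following conditions on nuclear matter guarantee
this without any assumption on the EoS of the crust.

\begin{corollary}
\label{cor:explicit}
Consider a DANS with $M_T\ge2\Ms$, and suppose that:
\begin{enumerate}[label=(\alph*)]
\item $\cP_B(\rho)\ge\cP_F(\rho;1.2\GeV)$ at all baryonic pressures between
$p_1=2.2\MeVfm$ and the central one;
\item pure baryonic stars heavier than $1.3\Ms$ have radii of at most
$L=13.5$ km.
\end{enumerate}
If $\mu\ge1$ GeV, or more generally if $f/(1-f)\le(\mu/1.2\GeV)^4$, then the
star is concentrated and
\begin{equation}
f\le\min\Big\{1-\Big(\frac{2\Ms}{M_{\max}}\Big)^2,\;
0.314\Big(\frac{\mathrm{GeV}}{\mu}\Big)^2\Big\}.
\label{eq:limit3}
\end{equation}
\end{corollary}

By Eq.~\eqref{eq:fermi}, the pressure required in (a) is at most
$1.95\,(\rho/150\MeVfm)^{5/3}\MeVfm$. This is about half the pressure of a free
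neutron gas.

\begin{proof}
The general condition says that $\mu_f\ge1.2$ GeV. For $\mu\ge1$ GeV it follows
from \eqref{eq:limit1}. In either case $w=1-f\ge0.674$: use \eqref{eq:limit1}
if $\mu\ge1$ GeV, and the general condition if $\mu<1$ GeV. Thus
$M_B\ge2w\Ms>1.3\Ms$, and Corollary~\ref{cor:component} gives $R_B\le L$.

Suppose that the star is not concentrated, and take $r_0$ from
Proposition~\ref{prop:conc}. Hypothesis (a) gives $p_B(r_0)<p_1$.
Proposition~\ref{prop:reach}, with $f/\mu^4=w/\mu_f^4$, gives
\[
m(r_0)^2<m_1^2\equiv1.363\,w\,\Ms^2,\qquad 2m_1>2.82\ \mathrm{km}.
\]
Between $r_0$ and $R_B$, Eq.~\eqref{eq:TOV} implies
$-dp_B/dm_B\ge m/[4\pi L^3(L-2m)]$. Here $m\ge m_B$, and $m_B$ runs from below
$m_1$ up to $M_B$. Integrating over $m_1\le m_B\le M_B$ gives
\[
M_B^2-m_1^2\le8\pi L^3(L-2m_1)\,p_1<0.89\,\Ms^2 .
\]
But $M_B^2-m_1^2\ge w(4w-1.363)\Ms^2>0.89\,\Ms^2$, a contradiction.
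Equation~\eqref{eq:limit3} now follows from Corollary~\ref{cor:sqrt}(i) and
Eq.~\eqref{eq:limit1}.
\end{proof}

The first entry in \eqref{eq:limit3} takes the following values, rounded up.
\begin{center}
\begin{tabular}{l|ccccc}
$M_{\max}/\Ms$ & 2.05 & 2.1 & 2.2 & 2.3 & 2.4\\ \hline
upper limit on $f$ & 4.9\% & 9.3\% & 17.4\% & 24.4\% & 30.6\%
\end{tabular}
\end{center}
The first and last columns are the maximum masses quoted in Ref.~\cite{Molla}
for FSU2R and MPA1, where the scan gave $2.85\%$ and $20\%$. A direct
integration for one pair of EoSs gives a smaller number than a bound that
covers all of them. As another example, Ref.~\cite{Sarma} finds that a $10\%$
core lowers a maximum mass of $2.351\Ms$ to $2.115\Ms$, while
Eq.~\eqref{eq:sqrt} gives $2.23\Ms$. For a given EoS and a small core,
Theorem~\ref{thm:slope} supplies the exact rate.

The radius gives an independent limit. Let $\bar R$ be the largest radius of a
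pure baryonic star heavier than $1.4\Ms$. By Eq.~\eqref{eq:sqrt}, a
concentrated $1.4\Ms$ star with $R_B\ge11$ km has
\begin{equation}
f\le1-(11\ \mathrm{km}/\bar R)^2 .
\end{equation}
This is $16\%$ for $\bar R=12$ km and $29\%$ for $\bar R=13$ km.

\section{Conclusion and Remarks}
\label{sec:end}

We have shown that the mass and radius of a star made of gravitationally
coupled causal fluids are bounded by those of a single-fluid star. For ideal
Fermi gas DM, this extends the mass and radius exclusions of Ref.~\cite{Molla}
from two baryonic EoSs and $0.2\le\mu\le1$ GeV to all admissible EoSs and all
$\mu$. The limit \eqref{eq:limit1} is asymptotically exact for heavy fermions,
and the factor $\sqrt{1-f}$ in \eqref{eq:sqrt} cannot be lowered.

For concentrated DM, the dependence of the limit on the maximum mass, seen
numerically in Ref.~\cite{Kalita}, is now a proved inequality at finite $f$.
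Equation~\eqref{eq:slopes} gives the exact initial rate in the two-fluid model,
and it can be evaluated from any table of DM-free stars. It also follows that
concentrated DM, whatever its EoS, can never account for an object heavier than
$M_{\max}$.

Our results apply to cold, nonrotating stars with purely gravitational
coupling. We have not bounded the tidal deformability, which remains the
relevant constraint for light fermions in extended halos \cite{Molla,Karan}.
The relative error in the shifts \eqref{eq:slopes} is of order $f^{1/3}$, so
they are accurate only when the core is small compared with the star. Since
Theorem~\ref{thm:main} allows any number of admissible fluids, it also applies
to self-interacting and multi-component dark sectors.

\section*{Data Availability Statement}
No simulations were run and no data were generated. All numbers follow from the
stated formulas or are quoted from the cited papers.

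\end{document}
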